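\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\tM}{\tilde M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\wc}{\wedge_{\C}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Compact lcK manifolds with Weyl-parallel distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-standard Weyl connections with reducible holonomy on compact locally conformally K\"ahler manifolds of any complex dimension $n\ge2$. If the manifold is not globally conformally K\"ahler, such a connection exists only on conformally Vaisman manifolds and on Inoue surfaces. Examples in every dimension show that reducible holonomy cannot be weakened to non-generic holonomy.
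\end{abstract}

\maketitle

\section{Introduction}

A Hermitian manifold $(M,g,J)$ of real dimension $2n\ge4$ is locally conformally K\"ahler (lcK) if $g$ can be rescaled to a K\"ahler metric near every point. It is globally conformally K\"ahler (gcK) if this can be done on all of $M$, and strictly lcK otherwise. The Levi-Civita connections of the local K\"ahler metrics fit together into a Weyl connection, that is, a torsion-free connection preserving the conformal class. It is called the \emph{standard} Weyl connection.

The best understood strictly lcK manifolds are the Vaisman manifolds, whose Lee form is non-zero and parallel. Moroianu \cite{m} proved that for $n>2$ a compact lcK manifold with a non-trivial parallel vector field is either Vaisman, or gcK and covered by an explicit warped product. Madani, Moroianu and Pilca \cite{mmp} extended this to $n=2$, and determined the possible Riemannian holonomy groups of compact lcK manifolds. Vector fields parallel for a Gauduchon connection were recently treated by Moroianu and Perri \cite{mpe}.

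The lcK condition is conformally invariant, but the existence of a parallel vector field is not. Its invariant counterpart is a \emph{conformal product structure} \cite{bm}: a Weyl connection $D$ together with a non-trivial $D$-parallel orthogonal splitting of the tangent bundle. On compact K\"ahler manifolds these structures were studied by Belgun, Flamencourt and Moroianu \cite{bfm} for closed $D$, and classified by Moroianu and Pilca \cite{mp}. Thus the answer is known when $D$ is the Levi-Civita connection of a global metric \cite{mmp}, or when the standard connection is \cite{mp}. The general question remained: \emph{Which compact lcK manifolds carry a conformal product structure other than the standard connection?}

Theorem \ref{main} below answers it, with no assumption on the dimension, on the rank of the splitting, or on the closedness of $D$. Besides the gcK manifolds of \cite{mp} and the Vaisman manifolds, there are two further families. One lives on conformally flat Hopf manifolds and depends on arbitrary functions. The other lives on the Inoue surfaces $S^0$, which have no Vaisman metric. Splittings with a factor of rank one correspond to totally umbilical foliations of codimension one, so these foliations are classified as well.

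As in \cite{mmp,mp}, we start by confronting the splitting with the symmetries of the K\"ahler curvature. The integral formulas of those papers need a global metric adapted to one of the two connections, and here there may be none. We use instead conformally invariant integrals over flow-invariant open sets, with densities built from the structure itself. Using the norm of the curvature as such a density is a known device, see \cite{k}.

We add nothing to the case where the standard connection itself is reducible, which is described by the theorems of de Rham, Fried and Kourganoff. Nor do we classify Weyl connections with irreducible non-generic holonomy. We do show, by extending a construction of LeBrun to all dimensions, that our conclusion fails for them (Proposition \ref{sharp}).

\section{Some preliminaries on lcK manifolds and Weyl connections}

Let $(M,g,J)$ be a compact connected lcK manifold of real dimension $m=2n\ge4$. On the universal cover $\tM$ there is a positive function $\rho$ such that $g_K:=\rho^2g$ is K\"ahler, and the Lee form of $g$ is $-2\,d\ln\rho$. Each $\gamma\in\Gamma:=\pi_1(M)$ is a holomorphic homothety of $g_K$, of ratio $r_\gamma$, and $M$ is gcK if and only if all $r_\gamma$ equal $1$.

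Unless otherwise stated, we compute on $\tM$ with the metric $g_K=\la\cdot,\cdot\ra$, which we also use to identify vectors and $1$-forms. Its Levi-Civita connection $\n$ is the standard Weyl connection. We put $R_{X,Y}=[\n_X,\n_Y]-\n_{[X,Y]}$ and $(X\wedge Y)Z=\la X,Z\ra Y-\la Y,Z\ra X$. We write $\wc$ for the exterior product of the complex vector space $(T_x\tM,J)$. A skew endomorphism $\sum X_i\wedge Y_i$ commutes with $J$ if and only if $\sum X_i\wc Y_i=0$. This applies in particular to $R_{X,Y}$.

Every Weyl connection on $M$ has the form
\begin{equation}\label{weyl}
D_XY=\n_XY+\tau(X)Y+\tau(Y)X-\la X,Y\ra\tau
\end{equation}
for a $\Gamma$-invariant $1$-form $\tau$. If $\tau=df$ on $\tM$, then $D$ is the Levi-Civita connection of $e^{2f}g_K$. The curvature of $D$ is
\begin{equation}\label{RD}
\begin{split}
R^D_{X,Y}&=R_{X,Y}+d\tau(X,Y)\id+AX\wedge Y+X\wedge AY,\\
AX&:=\n_X\tau-\tau(X)\tau+\tfrac12|\tau|^2X.
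\end{split}
\end{equation}
From now on $D\ne\n$ preserves an orthogonal splitting $TM=T_1\oplus T_2$, with ranks $m_1\ge m_2\ge1$. By \eqref{weyl}, if $X,Y$ are sections of one factor and $Z$ is a section of the other, then
\begin{equation}\label{umb}
\la\n_XY,Z\ra=\la X,Y\ra\tau(Z).
\end{equation}
In particular the splitting determines $D$.

A function $F$ has \emph{weight} $k$ if $\rho^{-k}F$ is $\Gamma$-invariant. A vector field $Y$ has weight $k$ if $\bar Y:=\rho^{1-k}Y$ is $\Gamma$-invariant. For instance $\tau$ has weight $-1$ and $|R|$ has weight $-2$. If $Y$ has weight $1-m$, then $Y\lrcorner\,\vol_{g_K}$ descends to $M$, so $\int_M\dv Y\,\vol_{g_K}=0$. We need a version of this on open sets.

\begin{lemma}\label{stokes}
Let $U\subset\tM$ be open and $\Gamma$-invariant. Let $Y$ be a vector field of weight $k$ on $U$ such that $\bar Y$ is complete on $U$. Let $F,h$ be continuous functions on $\tM$, of weights $1-m-k$ and $k-1$. Suppose that on $U$ the function $F$ is smooth and positive, and $\dv(FY)=hF$. Then $\int_{U/\Gamma}hF\,\vol_{g_K}=0$.
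\end{lemma}

\begin{proof}
The measure $\mu=F\rho^{k-1}\vol_{g_K}$ descends to a finite measure on $U/\Gamma$. The divergence of $\bar Y$ with respect to $\mu$ is the bounded function $\bar h=\rho^{1-k}h$. The flow $\Phi_t$ of $\bar Y$ consists of diffeomorphisms of $U/\Gamma$, so $\int\exp(\int_0^t\bar h\circ\Phi_s\,ds)\,d\mu$ does not depend on $t$. Differentiate at $t=0$.
\end{proof}

We will use three known results. In the first two, $h$ is a metric on $\tM$ for which $\Gamma$ acts by homotheties, not all of them isometries.

\smallskip
(F) \emph{If $h$ is flat, then $(\tM,h)$ is isometric to $\R^m\setminus\{0\}$} (Fried \cite{f}).

\smallskip
(K) \emph{If $h$ is reducible and not flat, then $(\tM,h)=\R^d\times N$, with $N$ irreducible and not flat} (Kourganoff \cite{k}). \emph{If moreover $h=g_K$ and $\dim N=2$, then $n=2$ and $M$ is an Inoue surface $S^0$ of the following form} (\cite{k} and \cite{mmp2}):
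\begin{equation}\label{inoue}
\tM=\C\times\R\times\R_{>0},\qquad g_K=|dz|^2+\psi(t)dx^2+dt^2.
\end{equation}
\emph{Here $\Gamma$ is generated by a lattice of translations of $\C\times\R$ and a map $\gamma_0(z,x,t)=(\mu z,|\mu|^{-2}x,|\mu|t)$ normalizing it, with $0<|\mu|<1$ and $\psi(|\mu|t)=|\mu|^6\psi(t)$.}

\smallskip
(G) \emph{A reducible Riemannian cone over a complete manifold is flat} (Gallot \cite[Prop.~3.1]{g}).

\section{Weyl-parallel line fields on lcK manifolds}\label{s3}

In this section $m_2=1$. A double covering changes neither $\tM$ nor the gcK property, so we may assume that $T_2$ is spanned by a unit vector field $\xi$ of weight $0$. Write $\tau=w-a\xi$ with $w\perp\xi$. By \eqref{weyl}, the condition that $T_2$ be $D$-parallel reads
\begin{equation}\label{nxi}
\n_X\xi=aX+\la X,\xi\ra\tau.
\end{equation}
Thus $d\xi=\xi\wedge w$, and $\xi^\perp$ is tangent to a foliation with totally umbilical leaves. Conversely, the unit normal of any such foliation satisfies \eqref{nxi} for suitable $a$ and $w$. The word \emph{leaf} will refer to this foliation, and \emph{orbit} to the complete flow of $\rho\xi$, unless another vector field is named. We set
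\begin{gather*}
\eta=J\xi,\qquad H=\{\xi,\eta\}^\perp,\qquad w=b\eta+w_0\quad(w_0\in H),\\
da=a'\xi+v\quad(v\perp\xi),\qquad \lambda=a'+a^2,\qquad BX=R_{X,\xi}\xi,\qquad \kappa=\la B\eta,\eta\ra.
\end{gather*}
Differentiating \eqref{nxi} gives, for $X,Y\perp\xi$,
\begin{align}
R_{X,Y}\xi&=\la v,X\ra Y-\la v,Y\ra X,\label{rxy}\\
\n_Xw&=\lambda X+\la X,w\ra\tau+BX.\label{nw}
\end{align}
By \eqref{rxy} and the pair symmetry of $R$,
\begin{equation}\label{rxi}
R_{\xi,X}=v\wedge X-\xi\wedge BX,\qquad X\perp\xi.
\end{equation}
Hence $v\wc X=\xi\wc BX$. For $X\in H$ this says that $v_H\wc X=0$ and $(BX)_H=\la v,\eta\ra JX$, where the subscript denotes the $H$-component. As $B$ is symmetric, $\la v,\eta\ra=0$. For $X=\eta$ it says that $(B\eta)_H=-Jv$. So $v\in H$, $v=0$ if $n\ge3$, and
\begin{equation}\label{B}
B\eta=\kappa\eta-Jv,\qquad BX=-\la Jv,X\ra\eta\quad(X\in H).
\end{equation}
From \eqref{nxi}, \eqref{nw} and \eqref{B} we get $\dv\xi=(m-1)a$, $\dv\eta=-b$, and
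\begin{equation}\label{divw}
\eta(b)=\lambda+b^2+\kappa,\qquad \dv w=(m-1)\lambda+\kappa,\qquad \dv w_0=(m-2)\lambda.
\end{equation}
Consequently
\begin{equation}\label{diva}
\dv\big((m-2)a\xi-w_0\big)=(m-2)^2a^2.
\end{equation}
If $M$ is gcK, integration gives $a\equiv0$, as in \cite{bfm,mp}. In general the vector field in \eqref{diva} has the wrong weight, and more work is needed.

\begin{lemma}\label{v0}
The vector field $v$ vanishes for $n=2$ as well.
\end{lemma}

\begin{proof}
\emph{Structure equations.} Let $e$ be a local unit section of $H$, and write $J$ as multiplication by $i$. Let $\epsilon=\xi^\flat+i\eta^\flat$ and $\zeta$ be the complex coframe dual to $(\xi,e)$, and put $v=\nu e$, $w_0=pe$. Then $\n\xi=i\alpha\,\xi+\phi\,e$ and $\n e=-\bar\phi\,\xi+i\beta\,e$, where $\beta$ is a real $1$-form and
\[
\alpha=a\eta^\flat+b\xi^\flat,\qquad \phi=a\zeta+p\,\xi^\flat.
\]
Put $\cD=d+i(\beta-\alpha)\wedge$, and let $\varpi=\epsilon\wedge\bar\epsilon+\zeta\wedge\bar\zeta$, a constant multiple of the K\"ahler form. Since $\n$ is torsion-free,
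\[
\cD\zeta=\xi^\flat\wedge\big((a-ib)\zeta-ip\,\eta^\flat\big),\qquad
d(\epsilon\wedge\bar\epsilon)=-d(\zeta\wedge\bar\zeta)=-(2a\xi^\flat+w_0^\flat)\wedge\varpi.
\]
The curvature forms are $\Omega_{11}=i\,d\alpha+\phi\wedge\bar\phi$, $\Omega_{22}=i\,d\beta-\phi\wedge\bar\phi$ and $\Omega_{21}=\cD\phi$. Let $\kappa_H$ be the sectional curvature of $H$, and put $\sigma=\kappa+\kappa_H$. By \eqref{rxy}, \eqref{rxi} and \eqref{B},
\[
2\Omega_{21}=-\nu\varpi,\qquad 2(\Omega_{11}-\Omega_{22})=\kappa\,\epsilon\wedge\bar\epsilon-\kappa_H\,\zeta\wedge\bar\zeta,
\]
and therefore
\begin{equation}\label{D2}
\cD^2=\tfrac12\kappa_H\,\zeta\wedge\bar\zeta-\tfrac12\kappa\,\epsilon\wedge\bar\epsilon+2\phi\wedge\bar\phi.
\end{equation}
The Bianchi identities read $\cD\Omega_{21}=(\Omega_{22}-\Omega_{11})\wedge\phi$ and $d(\Omega_{11}-\Omega_{22})=-(\nu\bar\phi+\bar\nu\phi)\wedge\varpi$. Wedging with $\varpi$ is injective on $1$-forms, so they give
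\begin{gather}
\cD\nu=\kappa a\,\zeta-\kappa_Hp\,\xi^\flat,\label{Dnu}\\
d_H\kappa=\sigma w_0-4av,\qquad \xi(\kappa_H)=4\la v,w\ra-2a\sigma,\qquad \eta(\kappa_H)=0,\label{dk}
\end{gather}
where $d_H$ is the $H$-component of the differential. Apply $\cD$ to \eqref{Dnu} and restrict to a leaf. By \eqref{D2}, $d(\kappa a)\wedge\zeta=(\frac12\kappa_H+2a^2)\nu\,\zeta\wedge\bar\zeta$ on the leaf, that is,
\begin{equation}\label{dka}
d(\kappa a)=-(\kappa_H+4a^2)v\quad\text{along the leaves.}
\end{equation}
Comparing with \eqref{dk} yields $\sigma(v+aw_0)=0$.

\emph{The product $\sigma v$ vanishes.} Suppose that $\sigma v\ne0$ on some open set. There $a\neq0$ and $w_0=-v/a$, so $d(\xi^\flat/a)=(b/a)\,\xi^\flat\wedge\eta^\flat$. Differentiate this and evaluate on $(\xi,e,Je)$. Since $d\eta^\flat(e,Je)=2a$, we find $b=0$. Hence $\xi^\flat=a\,ds$ for a local function $s$, and $a'=-\kappa-a^2$ by \eqref{divw}.

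Now \eqref{Dnu} reads $\cD\nu=\kappa a\,\zeta+\kappa_H\nu\,ds$. Apply $\cD$ and compare the coefficients of $\xi^\flat\wedge\bar\zeta$, using \eqref{D2}. This shows that the $\bar\zeta$-coefficient of $d\kappa_H$ is $2a\nu$, that is, $d_H\kappa_H=4av$. So $\kappa_H-2a^2$ is a function of $s$ alone. The same is then true of its derivative with respect to $s$, which is
\[
a\,\xi(\kappa_H-2a^2)=-4|v|^2-2a^2\sigma+4a^2\kappa+4a^4.
\]
But $d_Ha=v$, $d_H|v|^2=2\kappa av$, $d_H\sigma=-\sigma v/a$ and $d_H\kappa=-\sigma v/a-4av$. Hence $d_H$ of the right hand side equals $-6a\sigma v\ne0$, a contradiction.

\emph{Conclusion.} Let $U$ be the open set where $(v,\kappa a)\ne(0,0)$. On $\{\sigma\ne0\}$ we have $v=0$, and then $\kappa a=0$ by \eqref{Dnu}. So $\sigma=0$ on $U$. It follows from \eqref{Dnu} and \eqref{dk} that the function $F=(\kappa^2+4|v|^2)^{1/2}$, of weight $-2$, is locally constant on $U$. It is also positive there.

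Along the leaves, \eqref{Dnu} and \eqref{dka} form a linear system for $(\nu,\kappa a)$. So $U$ is a union of leaves, and $\rho^2w_0$ is complete on $U$. The field $\rho^2a\xi$ is complete on $U$ too. Indeed, at a first exit point of a trajectory we would have $F>0$, $v=0$ and $\kappa a=0$. Then $a=0$, so this point would be a zero of the field, which is impossible.

Apply Lemma \ref{stokes} with this $F$ to $Y=a\xi$ and to $Y=w_0$. By \eqref{diva} we obtain $\int_{U/\Gamma}Fa^2\,\vol_{g_K}=0$. Thus $a=0$ and $v=0$ on $U$, which means that $U$ is empty.
\end{proof}

From now on $n\ge2$ is arbitrary again. The function $a$ is constant on the leaves, and $d(a'\xi)=0$ gives
\begin{equation}\label{dap}
X(a')=\la X,w\ra a',\qquad X\perp\xi.
\end{equation}

\begin{lemma}\label{bianchi}
On $\{a\ne0\}$ we have $B=0$. On $\{aR\ne0\}$ we have $\xi(|R|)=-2a|R|$ and $w(|R|)=-2\lambda|R|$.
\end{lemma}

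\begin{proof}
By \eqref{rxy}, \eqref{rxi} and \eqref{B}, we have $R_{\xi,X}=R_{\eta,X}=0$ for $X\in H$, $R_{\xi,\eta}=-\kappa\,\xi\wedge\eta$, and $R\xi=-\kappa(\xi^\flat\wedge\eta^\flat)\otimes\eta$. Evaluate the Bianchi identity $d^\n(R\xi)=R\wedge\n\xi$ on $(\xi,\eta,X)$ with $X\in H$. The $H$-component gives $\kappa aJX=0$. So on $\{a\neq0\}$ we have $B=0$ and $R\xi=0$. The same identity, evaluated on $(\xi,X,Y)$ with $X,Y\perp\xi$, then gives $Rw=0$.

For a vector field $T$ with $RT=0$, the second Bianchi identity reads $(\n_TR)_{X,Y}=-R_{\n_XT,Y}-R_{X,\n_YT}$. Take $X,Y\perp\xi$ and $T=\xi$ or $T=w$, and use \eqref{nxi} and \eqref{nw}.
\end{proof}

\begin{lemma}\label{ineq}
On $\{a\ne0\}$ we have $|w|^2+2a'+a^2\le0$.
\end{lemma}

\begin{proof}
Let $q=|w|^2+2a'+a^2$. On $\{a\ne0\}$, equations \eqref{nw} and \eqref{dap} give $X(q)=2\la X,w\ra q$ for $X\perp\xi$. So $U=\{a\ne0,\ q>0\}$ is a union of leaves, and $\rho^2w$ is complete on $U$. By \eqref{divw}, on $U$ we have $\dv(q^{n-1}w)=hq^{n-1}$, where
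\[
h=(m-1)\lambda+(m-2)|w|^2=\tfrac{m-1}2(q+a^2)+\tfrac{m-3}2|w|^2>0.
\]
Lemma \ref{stokes} shows that $U$ is empty.
\end{proof}

\begin{lemma}\label{regular}
Either $a\equiv0$, or $a'\ne0$ at every zero of $a$.
\end{lemma}

\begin{proof}
In a foliation box, $a$ depends only on the transverse coordinate. By Lemma \ref{ineq} it is strictly decreasing in the direction of $\xi$ wherever it is non-zero. So the boundary of $\{a\ne0\}$ meets the box in at most two plaques, and its image in $M$ is a finite union of compact leaves. It suffices to show that $a'$ has no zero on these leaves, for then the closure of $\{a\ne0\}$ is open.

Let $L\subset M$ be such a leaf. Changing the sign of $\xi$ if necessary, we assume that it bounds $\{a>0\}$. Suppose that $a'$ has a zero on $L$. Then $a'=0$ on $L$ by \eqref{dap}, and $w=0$ on $L$ by Lemma \ref{ineq} and continuity.

Let $\tilde L\subset\tM$ be a leaf above $L$, let $\gamma\in\Gamma$ preserve $\tilde L$, and let $c(s)$ be an integral curve of $\xi$ with $c(0)\in\tilde L$. Sliding along a path in $\tilde L$ defines a germ $j$ such that $\gamma(c(s))$ and $c(j(s))$ lie on the same leaf. Since $d\xi=\xi\wedge w$ vanishes at the points of $\tilde L$, we have $j'(0)=r_\gamma$. If $r_\gamma<1$, then $s<j(s)<0$ for small $s<0$, and
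\[
r_\gamma^{-1}a(c(s))=a(c(j(s)))<a(c(s)).
\]
This is absurd, as $a(c(s))>0$. The same applies to $\gamma^{-1}$, so $r_\gamma=1$.

Therefore $g_K$ and $a$ descend to a tubular neighbourhood of $L$. There, for small $\varepsilon>0$, the level set $L_\varepsilon=\{a=\varepsilon\}$ is a compact hypersurface orthogonal to $\xi$. Together with $L$ it bounds a compact region $W$, whose outer normal along $L_\varepsilon$ is $-\xi$. Integrating \eqref{diva} over $W$ gives $(m-2)\int_Wa^2=-\varepsilon\,\vol(L_\varepsilon)<0$, a contradiction.
\end{proof}

We now distinguish three cases.

\begin{prop}\label{vaisman}
If $a\not\equiv0$ and $R\not\equiv0$, then $a^2g_K$ is a Vaisman metric on $M$. Its Levi-Civita connection is $D$, and its Lee vector field spans $T_2$.
\end{prop}

\begin{proof}
On $U=\{a\ne0,\ R\ne0,\ w\ne0\}$ put $Y=w/|w|$ and $F=|a||R|^{n-1}$. By \eqref{nw}, $Y(|w|)=\lambda+|w|^2$. Together with \eqref{divw} and Lemma \ref{bianchi}, this gives
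\[
\dv(FY)=-|w|F,\qquad Y\big(\ln(|a||R||w|^2)\big)=2|w|.
\]
The function $\rho^5|a||R||w|^2$ is continuous on $M$ and non-zero exactly on $U/\Gamma$. Its logarithmic derivative along the $g$-unit field $\rho Y$ is bounded, so $\rho Y$ is complete on $U$. By Lemma \ref{stokes}, $U$ is empty.

Thus $w=0$ on the open set $\mathcal N=\{aR\ne0\}$, and $\lambda=0$ there by \eqref{nw}. The set $\mathcal N$ is non-empty by Lemma \ref{regular}. It is a union of orbits, because $\xi(a|R|)=-3a\cdot a|R|$ on it.

Let $\cP=\{a\ne0,\ w=0,\ \lambda=0\}$. On $\{a\ne0\}$, the field $P=aw-\lambda\xi$ satisfies $\n_XP=\la X,w\ra P$ for $X\perp\xi$, by \eqref{nxi}, \eqref{nw} and \eqref{dap}. So $\cP$ is a union of leaves. Let $\cP_\infty\supset\mathcal N$ be the union of the orbits entirely contained in $\cP$. We claim that $\cP_\infty=\tM$.

By Lemma \ref{regular}, the zero set of $a$ in $M$ is a compact hypersurface transverse to $\xi$, possibly empty. Every orbit passing close enough to it must cross it. Hence $\rho|a|$ is bounded between two positive constants on $\cP_\infty$. For $y\in\cP_\infty$, let $B(y)$ be the closed $g_K$-ball of radius $\delta/|a(y)|$ about $y$ in its leaf. The leaves are complete for $g$, and $\ln\rho$ is Lipschitz for $g$. So we can fix $\delta>0$ such that all the $B(y)$ are compact, and they then contain leafwise $g$-balls of a fixed radius.

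Fix $x\in\cP_\infty$. The leaves meeting the orbit of $x$ form an open subset of $\cP$, on which $Z=\xi/a$ satisfies $\n Z=\id$ and $Z(a)=-a$. On this set the local flow $\Psi_t$ of $Z$ is a homothety of ratio $e^t$. It preserves the foliation and multiplies $1/|a|$ by $e^t$. Since $|Z|_g=1/(\rho|a|)$ is bounded on $\cP_\infty$, the point $\Psi_t(x)$ is defined for all $t$. For each $t$ and all small $|s|$, the map $\Psi_s$ is defined on the compact set $B(\Psi_t(x))$ and sends it onto $B(\Psi_{t+s}(x))$. By connectedness of $\R$, $\Psi_t$ sends $B(x)$ onto $B(\Psi_t(x))\subset\cP$ for all $t$.

As $|Z|_g$ is bounded from below, the trajectories so obtained are entire orbits. Hence $B(x)\subset\cP_\infty$. Being a union of orbits, $\cP_\infty$ thus contains a $g$-ball of fixed radius about each of its points. This proves the claim.

Consequently $a$ has no zeros and $\tau=-a\xi=d\ln|a|$. So $D$ is the Levi-Civita connection of $a^2g_K$. This metric descends to $M$, and also to the original manifold if a double cover was taken. Its Lee form $2\tau$ has constant length and spans a parallel line field, so it is parallel.
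\end{proof}

\begin{prop}\label{flat}
If $a\not\equiv0$ and $R\equiv0$, then $(\tM,g_K,J)$ is the flat $\C^n\setminus\{0\}$. Either all leaves are round spheres enclosing the origin, or $D$ is the Levi-Civita connection of $|z|^{-4}g_K$.
\end{prop}

\begin{proof}
By \eqref{diva}, $M$ is not gcK, so the first assertion follows from (F). Each leaf is umbilical and $g$-complete. It is therefore of the form $\Sigma\setminus\{0\}$, where $\Sigma$ is a hyperplane if $a=0$ and a round sphere if $a\ne0$.

Suppose that some leaf is a whole sphere. It encloses the origin, since $\xi$ is transverse to it and has no zeros. Its images under the powers of a contraction in $\Gamma$ are leaves which tend to $0$ and to $\infty$. Every other leaf is trapped between two of them. So it is a whole sphere too, and it encloses the origin.

Otherwise, the leaves with $a\ne0$ are spheres through the origin, and they fill a dense set by Lemma \ref{regular}. The inversion $z\mapsto z/|z|^2$ maps them to disjoint, hence parallel, hyperplanes. By continuity, $T_2$ is parallel for $|z|^{-4}g_K$. Since the splitting determines $D$, we are done.
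\end{proof}

\begin{prop}\label{azero}
If $a\equiv0$, one of the following holds:
\begin{itemize}
\item $M$ is gcK, $(\tM,g_K)=(\R^2,e^{2u(s,t)}ds^2+dt^2)\times(N,g_N)$ with $N$ complete and K\"ahler, and $T_2=\R\partial_s$;
\item $M$ is an Inoue surface \eqref{inoue}, and $T_2=\R\partial_x$.
\end{itemize}
\end{prop}

\begin{proof}
Here $\lambda=0$, and $H$ is parallel along the leaves. So \eqref{nw} gives $\n_Xw_0=\la X,w\ra w_0$ for $X\perp\xi$. By \eqref{divw},
\[
\dv(|w_0|^{m-2}w_0)=(m-2)|w_0|^m.
\]
The vector field on the left has weight $1-m$, so $w_0=0$. Hence $\tau=b\eta$, with $b\not\equiv0$, and
\[
\n_X\xi=b\la X,\xi\ra\eta,\qquad\n_X\eta=-b\la X,\xi\ra\xi,\qquad\eta(b)=b^2+\kappa.
\]
The plane field $E=H^\perp$ is thus parallel, $\xi$ and $\eta$ are parallel in the directions of $H$, and $\eta$ is closed and geodesic.

If $M$ is gcK, then $g_K$ is complete. By de Rham's theorem, $\tM$ is the product of a simply connected surface tangent to $E$ and a K\"ahler manifold $N$. On the surface $\eta=dt$ for some function $t$. The flow of $\eta$, starting from a level curve of $t$, gives the required coordinates.

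Let $M$ be strictly lcK. On an integral surface of $E$ which is complete and flat, $b$ solves $\dot b=b^2$ along complete lines, so it vanishes. Since $b\not\equiv0$, such surfaces cannot fill a dense set. By (F), $g_K$ is therefore not flat. So $\tM=\R^d\times N$ as in (K), and $E$ is not tangent to $\R^d$. As $E$ is parallel and $N$ is irreducible, $E=TN$. By (K), we are in the situation \eqref{inoue}.

Now $\eta$ is a closed $1$-form on the half-plane $N=\{(x,t)\}$. It is invariant under the projection to the $x$-axis of twice the lattice. This group of translations is non-trivial and stable under multiplication by $|\mu|^2$, so it is dense. Hence $\eta=C\,dx+f(t)dt$ for a constant $C$. The map $\gamma_0^2$ multiplies $\eta$ by $|\mu|^2$ and $dx$ by $|\mu|^{-4}$. So $C=0$, and $\xi$ is proportional to $\partial_x$.
\end{proof}

\section{Weyl-parallel distributions of higher rank}\label{s4}

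In this section $m_2\ge2$. Our goal is the following result.

\begin{prop}\label{higher}
If $m_2\ge2$, then $(\tM,g_K,J)$ is the flat $\C^n\setminus\{0\}$, and $D$ is the Levi-Civita connection of $|z|^{-4}g_K$.
\end{prop}

Let $\mathcal O$ be the open set where $T_1$, or equivalently $T_2$, is not $J$-invariant. On any open set where the splitting is $J$-invariant, \eqref{umb} gives
\[
|X|^2\tau(Z)=\la\n_XX,Z\ra=\la\n_XJX,JZ\ra=0
\]
for $X$ in one factor and $Z$ in the other. So $\tau=0$ and $A=0$ outside the closure of $\mathcal O$.

Let $S$ be the involution equal to $\id$ on $T_1$ and to $-\id$ on $T_2$. The equation $DS=0$ reads
\begin{equation}\label{nS}
(\n_XS)Y=\la SX,Y\ra\tau+\tau(Y)SX-\tau(SY)X-\la X,Y\ra S\tau.
\end{equation}
Since $R^D$ preserves the splitting, \eqref{RD} and the pair symmetry of $R$ give
\begin{equation}\label{mixed}
R_{X_1,X_2}=-A^*X_1\wedge X_2-X_1\wedge A^*X_2,\qquad X_i\in T_i.
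\end{equation}

\begin{lemma}\label{AcS}
If $n\ge3$, then $A=cS$ for some function $c$.
\end{lemma}

\begin{proof}
By continuity it suffices to work at a point of $\mathcal O$. There the complex spans $E_i$ of $T_i$ have complex dimension at least $2$, and $E_1+E_2$ has dimension $n\ge3$. So $\dim_\C(\C X_1+E_2)\ge3$ for generic $X_1\in T_1$. By \eqref{mixed},
\begin{equation}\label{cw}
A^*X_1\wc X_2+X_1\wc A^*X_2=0.
\end{equation}
Hence $X_1\wc A^*X_1\wc Y=0$ for all $Y\in E_2$, which forces $A^*X_1\in\C X_1$. In the same way $A^*X_2\in\C X_2$ for generic $X_2\in T_2$. By \eqref{cw}, the two eigenvalues are opposite for generic pairs, so they do not depend on the vectors. Thus $A^*=cS+c'JS$ with $c,c'$ real, and
\[
R_{X_1,X_2}=-c'(JX_1\wedge X_2-X_1\wedge JX_2).
\]

Suppose that $c'\ne0$. For $Y_i\in T_i$, the expression
\[
\la R_{X_1,X_2}Y_1,Y_2\ra=-c'\big(\la JX_1,Y_1\ra\la X_2,Y_2\ra-\la X_1,Y_1\ra\la JX_2,Y_2\ra\big)
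\]
is both symmetric and skew under exchange of the two pairs, so it vanishes. Taking $X_2=Y_2$ shows that $JT_1=T_2$. For independent $X,Y\in T_1$, we then find that $R_{X,JY}=-c'(JX\wedge JY+X\wedge Y)$ is non-zero and skew in $X,Y$. This contradicts the K\"ahler identity $R_{X,JY}=R_{Y,JX}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{higher} for $n\ge3$]
We have $\n_X\tau=\tau(X)\tau-\frac12|\tau|^2X+cSX$. In particular $\tau$ is closed. Differentiating and using \eqref{nS}, we obtain
\[
R_{X,Y}\tau=\chi(X)SY-\chi(Y)SX,\qquad\text{where }\chi:=dc-2c\tau.
\]
By \eqref{mixed}, $R_{X_1,X_2}=0$ for $X_i\in T_i$, so $\chi=0$. Hence $c$ vanishes either everywhere or nowhere.

Suppose that $c$ has no zeros, and let $\tau_i$ be the $T_i$-component of $\tau$. From \eqref{nS} we compute
\[
\dv\tau_i=m_i\big(\tfrac12|\tau|^2-(-1)^ic\big)-(m-1)|\tau_i|^2,
\]
and therefore
\[
\dv\Big(|c|^{n-1}\Big(\frac{\tau_1}{m_1}+\frac{\tau_2}{m_2}\Big)\Big)
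=|c|^{n-1}\sum_{i=1}^2\Big(1-\frac1{m_i}\Big)|\tau_i|^2.
\]
The vector field on the left has weight $1-m$. Integration gives $\tau=0$, which is excluded.

So $c=0$, and $d|\tau|^2=|\tau|^2\tau$. Thus $\tau$ has no zeros. The function $r=2/|\tau|$ has weight $1$, and satisfies $\tau=-2\,d\ln r$ and $\n(r\,dr)=\id$. The metric $r^{-2}g_K$ is $\Gamma$-invariant, hence complete, and $d\ln r$ is parallel for it. So $g_K=dr^2+r^2g_L$ is the cone over a complete simply connected manifold $L$. The connection $D$ is the Levi-Civita connection of $r^{-4}g_K$, which is isometric to the same cone by $r\mapsto1/r$. This cone is therefore reducible, and flat by (G). Hence $L$ is the unit sphere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{higher} for $n=2$]
Identify $\Lambda^2$ with the skew endomorphisms, and orient $M$ by $J$. Let $\pm I\in\Lambda^+$ be the complex structures preserving $T_1$ and $T_2$. On $\mathcal O$, $I$ and $J$ are linearly independent.

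Let $Q^D$ and $Q$ be the $\Lambda^+\to\Lambda^+$ blocks of $R^D-d\tau\otimes\id$ and of $R$. The image of $Q^D$ lies in $\R I$. The image of $Q$ lies in $\R J$, and $Q$ vanishes on $J^\perp$. By \eqref{RD},
\[
Q^D-Q=\tfrac12\tr(A)\,\id+[G,\cdot\,],
\]
where $G$ is the self-dual component of the skew part of $A$, that is, of $\frac12d\tau$.

At a point of $\mathcal O$, the left hand side has its image in $\R I+\R J$. It is thus not invertible, so $\tr A=0$. Suppose that $G\ne0$. Then $G^\perp=\R I+\R J$. The element $[G,J]$ of $J^\perp$ is sent by $Q^D-Q$ to a non-zero multiple of $J$, whereas $J^\perp$ is sent into $\R I$. So $G=0$. It follows that $Q^D=Q$, and both vanish on $\mathcal O$.

By continuity $G=0$ and $\tr A=0$ everywhere. An exact anti-self-dual form on the compact manifold $M$ vanishes, so $\tau=df$ on $\tM$. The equation $\tr A=0$ reads $\dv\tau+|\tau|^2=0$. This means that $e^f$ is harmonic for $g_K$, or equivalently that $e^{-f}$ is harmonic for $g_D:=e^{2f}g_K$. By unique continuation, $\tau$ does not vanish on any open set. So $\mathcal O$ is dense, and $Q^D\equiv0$.

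The metric $g_D$ is locally a product of two surfaces, and $Q^D=0$ says that their Gauss curvatures have sum zero. They are then constant, and so is the $g_D$-norm of $R^D$. If $g_D$ were $\Gamma$-invariant, the field $e^{2f}\tau$ would have weight $-3$ and divergence $e^{2f}|\tau|^2$, forcing $\tau=0$. So $\Gamma$ contains a strict homothety of $g_D$, and therefore $R^D=0$. By (F), $(\tM,g_D)=\R^4\setminus\{0\}$.

By B\^ocher's theorem, the positive harmonic function $e^{-f}$ on $\R^4\setminus\{0\}$ has the form $C_1+C_2|x|^{-2}$. Since $df$ is non-zero and invariant under a strict homothety, $C_1=0$. Hence $g_K$ is a constant multiple of $|x|^{-4}g_D$, and an inversion gives the result.
\end{proof}

\section{The classification}

Propositions \ref{vaisman}, \ref{flat}, \ref{azero} and \ref{higher} combine into our main result.

\begin{theorem}\label{main}
Let $(M,g,J)$ be a compact connected lcK manifold of complex dimension $n\ge2$, with universal K\"ahler cover $(\tM,g_K)$. Let $D$ be a Weyl connection, other than the standard one, preserving an orthogonal splitting $TM=T_1\oplus T_2$ with $\operatorname{rk}T_1\ge\operatorname{rk}T_2\ge1$. Then one of the following holds.
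\begin{enumerate}
\item[(i)] $M$ is gcK, $(\tM,g_K)=(\R^2,e^{2u(s,t)}ds^2+dt^2)\times(N,g_N)$ for a complete simply connected K\"ahler manifold $N$, and $T_2$ is spanned by $\partial_s$.
\item[(ii)] $D$ is the Levi-Civita connection of a Vaisman metric conformal to $g$, and $T_2$ is spanned by its Lee vector field.
\item[(iii)] $M$ is a Hopf manifold, $(\tM,g_K,J)$ is the flat $\C^n\setminus\{0\}$, and either
\begin{enumerate}
\item[(a)] $D$ is the Levi-Civita connection of the flat metric $|z|^{-4}g_K$, or
\item[(b)] $T_1$ is tangent to a foliation by round hyperspheres enclosing the origin.
\end{enumerate}
\item[(iv)] $n=2$, $M$ is an Inoue surface $S^0$ with $g_K$ as in \eqref{inoue}, and $T_2$ is spanned by $\partial_x$.
\end{enumerate}
In particular, $T_2$ has rank one except possibly in case {\rm(iii)(a)}.
\end{theorem}

Case (i) is the one found in \cite{mp}. Conversely, in cases (i), (ii), (iii)(b) and (iv) the leaves of $T_1$ are totally umbilical. So any $\Gamma$-invariant splitting of these types is preserved by a Weyl connection, by \eqref{nxi}. This connection is non-standard, except in case (i) with $\partial_tu\equiv0$. In case (iii)(a), any $\Gamma$-invariant $D$-parallel splitting will do. Since $|z|^{-2}g_K$ is Vaisman in case (iii), we obtain:

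\begin{cor}\label{cor}
A compact strictly lcK manifold carries a non-standard Weyl connection with reducible holonomy if and only if it is conformal to a Vaisman manifold or to one of the Inoue surfaces \eqref{inoue}.
\end{cor}

\begin{remark}
Theorem \ref{main} contains the theorem of \cite{m}, and its extension to $n=2$ in \cite{mmp}. Let $g$ be non-K\"ahler with a non-trivial parallel vector field $V$, and take $D=\n^g$ and $T_2=\R V$. Cases (iii)(a) and (iv) are excluded, because there $D$ preserves no metric on $M$.

In case (iii)(b), $V$ is a conformal field on $\C^n\setminus\{0\}$ invariant under a linear contraction. So $V(z)=kz+Cz$, with $k\in\R$ and $C$ skew, and $k\ne0$ since $V$ is transverse to spheres. Integrability of $V^\perp$ means that the $3$-form $(kz+Cz)\wedge C$ vanishes for all $z$. Hence $C=0$, the spheres are concentric, and we are in case (ii).

In case (i), the form $\tau=-\partial_tu\,dt$ is closed, so we can choose $s$ such that $u=u(t)$. Then $g$ is a constant multiple of $e^{-2u}g_K$. After reparametrizing $t$, this is the metric $ds^2+dt^2+e^{2c(t)}g_N$ of \cite{m}.
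\end{remark}

\begin{example}
Let $\Gamma$ be generated by $z\mapsto ez$, and let $p:\R\to\C^n$ be any smooth $1$-periodic map with $|p+\dot p|<1$. The spheres with centre $e^sp(s)$ and radius $e^s$ form a $\Gamma$-invariant foliation of $\C^n\setminus\{0\}$. This gives an infinite-dimensional family of structures of type (iii)(b).
\end{example}

In view of \cite{mmp}, one might expect Corollary \ref{cor} to hold for all Weyl connections with non-generic holonomy. This is false in every dimension. For $n=2$ the following construction is due to LeBrun \cite{l1,l2}. We couple it with a Hopf fibration, in the manner of the Calabi Ansatz.

\begin{prop}\label{sharp}
For every $n\ge2$ there is a compact strictly lcK manifold $M^{2n}$, of Euler characteristic $n-1$, carrying a non-standard closed Weyl connection with restricted holonomy in $\mathrm U(n)$. In particular $M$ has no Vaisman metric and is not an Inoue surface.
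\end{prop}

\begin{proof}
Let $h=t^{-2}(dx^2+dy^2+dt^2)$ be the hyperbolic metric on $\{t>0\}$. Put $r^2=x^2+y^2+t^2$ and $p_k=(0,0,2^k)$. The function
\[
V=1+\sum_{k\in\Z}\frac1{e^{2\,\mathrm{dist}(\cdot,p_k)}-1}
=1+\frac12\sum_{k\in\Z}\Big(\frac{r^2+4^k}{\sqrt{(r^2+4^k)^2-4^{k+1}t^2}}-1\Big)
\]
is harmonic away from the $p_k$, and invariant under the dilation by $2$. By \cite{l1}, $*dV$ is the curvature of a connection $\vartheta$ on a circle bundle over the complement of the $p_k$. Moreover, adding one point over each $p_k$ gives a smooth $4$-manifold $P$, to which the circle action and the metric $Vh+V^{-1}\vartheta^2$ extend smoothly.

Write the round metric of $S^{2n-3}$ as $\alpha^2+g_N$, where $N=\C\mathrm P^{n-2}$ and $d\alpha=2\Omega_N$. The associated bundle $X_0=P\times_{S^1}S^{2n-3}$ over $N$ carries the smooth metric
\[
g_0=g_N+Vh+V^{-1}\hat\vartheta^2,\qquad\hat\vartheta=\vartheta+\alpha,
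\]
induced by the fibre metric and the connection $\alpha$.

Away from the $p_k$, the metric $g_K=t^2g_0$ is K\"ahler. Indeed, $t\,{*dV}=V_x\,dy\wedge dt+V_y\,dt\wedge dx+V_t\,dx\wedge dy$. It follows that the form $t^2\Omega_N+V\,dx\wedge dy+t\,dt\wedge\hat\vartheta$ is closed. It also follows that the corresponding $(1,0)$-forms, namely $dx+i\,dy$, $V\,dt/t+i\hat\vartheta$ and those of $N$, generate a differential ideal. The same computation applies in the half-space coordinates $(x,-y,t)/r^2$. So $r^{-4}g_K$ is K\"ahler too, for another complex structure.

Near a point of $\{t=0\}\setminus\{0\}$ we have $V=1+t^2U$, with $U$ smooth in $(x,y,t^2)$. So $*dV=d\beta$ for a $1$-form $\beta$ smooth in these variables. In the corresponding gauge, $\hat\vartheta=\alpha+\beta$. View $t$ and $S^{2n-3}$ as polar coordinates for $z\in\C^{n-1}$. Then
\[
g_K=|dz|^2+V(dx^2+dy^2)+U(t\,dt)^2-V^{-1}U(t^2\alpha)^2+V^{-1}(2t^2\alpha\,\beta+t^2\beta^2),
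\]
which is a smooth metric across $z=0$. Changes of gauge are smooth across $z=0$ as well. Adding $\{t=0\}\setminus\{0\}$ to $X_0$ thus gives a Riemannian manifold $(X,g_K)$, which is proper over $\{t\ge0\}\setminus\{0\}$ and on which $r$ is smooth and positive. The two K\"ahler forms are parallel outside submanifolds of codimension at least $2$, so they extend to parallel forms on $X$.

The complement of the $p_k$ is simply connected, so the dilation by $2$ lifts to an automorphism of $\vartheta$. This gives a homothety $\gamma$ of $(X,g_K)$, of ratio $2$, preserving both complex structures. The quotient $M=X/\la\gamma\ra$ is compact, and the metric $r^{-2}g_K$ on it is strictly lcK for both. The Levi-Civita connection of $r^{-4}g_K$ is the required Weyl connection. Finally, the circle action on $P$ induces one on $M$, whose fixed set consists of a $2$-torus and a copy of $\C\mathrm P^{n-2}$. Hence the Euler characteristic of $M$ is $n-1$, whereas it vanishes for Vaisman manifolds and Inoue surfaces.
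\end{proof}

\end{document}
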